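# Viale's absoluteness theorem without the stationary tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viale proved that, under MM⁺⁺ and a proper class of Woodin cardinals, stationary set preserving forcings that preserve BMM cannot change the Σ₂ theory of $H_{\omega_2}$ with parameters. We give a short proof from the definition of a Woodin cardinal and textbook facts about forcing. It uses no stationary tower, generic ultrapower, iteration tree or $\mathbb P_{\max}$. The Woodin cardinal enters through a single poset, consisting of the sets $A$ with $A\notin j(A)$ for all sufficiently strong embeddings $j$, ordered by reverse inclusion.

## 1. Introduction

Call a poset *SSP* if it preserves stationary subsets of $\omega_1$. The following is the main theorem of [V1].

**Theorem A (Viale).** *Assume MM⁺⁺ and that there is a proper class of Woodin cardinals. If $P$ is SSP and forces BMM, then*
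$$H_{\omega_2}^V\prec_{\Sigma_2}H_{\omega_2}^{V^P}.$$

### Earlier work

Viale first shows that MM⁺⁺ lets one embed $P$, with SSP quotient, into the stationary tower of height a Woodin cardinal $\delta$. He then applies Woodin's theorem that the tower's generic ultrapower is well-founded, is closed under $<\delta$-sequences, and sends $\omega_2$ to $\delta$ (see [L]). Both steps depend on that theorem, which carries most of the difficulty.

Later papers obtain similar or stronger conclusions from other hypotheses: MM⁺⁺⁺ [V2], iterated resurrection axioms [AV], and recurrence axioms or Laver-generic large cardinals [FGP]. The arguments in [FGP] avoid the tower, but do not prove Theorem A from its own hypotheses. Asperó and Schindler [AS] showed that MM⁺⁺ implies Woodin's axiom $(*)$. This makes $\mathbb P_{\max}$ theory available, at the cost of considerably more machinery. The simplest earlier proof of Theorem A that I know is Viale's.

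### What is new

We deduce Theorem A from the following statement, which we prove directly. It involves no forcing axiom.

**Theorem B.** *Let $\omega_1<\lambda<\delta<\theta$ be cardinals, with $\delta$ Woodin and $\theta$ inaccessible. Let $X\prec V_\theta$ have size $\aleph_1$, with $\lambda,\delta\in X$, and let $z\subseteq X\cap V_\lambda$ be arbitrary. Then there is $Y$ such that*
$$X\subseteq Y\prec V_\theta,\qquad |Y|=\aleph_1,\qquad Y\cap V_\lambda=X\cap V_\lambda,\tag{1}$$
*and, if $\pi:Y\to N$ is the transitive collapse, then $\pi[z]$ belongs to a set-generic extension $N[K]$ of $N$ with $K\in V$.*

There are two simplifications.

1. The argument takes place in small transitive models inside $V$. So there is no well-foundedness to prove. Preservation of stationary sets is also immediate, since a set that is stationary in $V$ is stationary in each such model containing it. This replaces the generic ultrapower and Viale's embedding theorem.
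2. Theorem B is proved by a recursion on rank and an elementary chain. It needs no stationary sets, chain condition or iterability. This replaces the combinatorics of the tower.

The proof of Theorem B and its use for Theorem A are, to my knowledge, new.

### Sources of the ideas

Theorem B is an analogue of the genericity iterations of Woodin (see [F]) and Neeman [N]. Steel [S] used such iterations to remove the tower from the derived model theorem. Statements of this kind are also implicit in the self-generic models of stationary tower theory.

Our poset is a stripped-down relative of Woodin's extender algebra. The hull construction and the use of $j(W)=j[W]$ come from the antichain-catching arguments of Foreman, Magidor and Shelah [FMS] and of Woodin (see [L]). Our relation "accepts" imitates negation in Robinson's infinite forcing [R]. No theorem from these works is assumed.

## 2. Conventions

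**BMM** is stated as in [V1], following [B]: if an SSP poset forces a Σ₁ statement with parameters in $H_{\omega_2}$, then that statement holds in $H_{\omega_2}$.

**MM⁺⁺.** Let $\theta$ be inaccessible and $\omega_1\cup\{P\}\subseteq X\prec V_\theta$. A filter $g$ on $P\cap X$ is *correct for $X$* if it meets every dense subset of $P$ in $X$ and, for each name $\dot S\in X$ for a stationary subset of $\omega_1$, the set
$$\dot S^g=\{\alpha:\exists p\in g\ (p\Vdash\alpha\in\dot S)\}$$
is stationary. MM⁺⁺ gives the following.

> For every SSP poset $P\in V_\theta$ and every $e\in V_\theta$, there are $X\prec V_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,e\}\subseteq X$, and a filter correct for $X$.

This is the definition in [V1], with the stationary set of models lifted to $V_\theta$. For completeness, the appendix derives it from the formulation with $\aleph_1$ dense sets and names.

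Suppose $g$ is correct for $X$ and $\pi:X\to N$ is the collapse. Then $\pi[g]$ is $N$-generic, and every stationary subset of $\omega_1$ in the sense of $N[\pi[g]]$ is stationary in $V$. Indeed, by mixing with $\check\omega_1$, such a set has a name that every condition forces to be stationary.

**Woodin cardinals** (see [K, §26]). An inaccessible $\delta$ is Woodin if for every $D\subseteq V_\delta$ there are arbitrarily large $\kappa<\delta$ with the following property. For each $\eta<\delta$ there are a transitive $M$ and an elementary $j:V\to M$ with critical point $\kappa$ such that
$$j(\kappa)>\eta,\qquad V_\eta\subseteq M,\qquad j(D)\cap V_\eta=D\cap V_\eta .$$
As usual, $j$ can be taken to be given by an extender in $V_\delta$, so that $j(\delta)=\delta$. We use only its restriction to $V_\delta$.

**The intermediate model theorem** ([G]; see also [J, Chapters 15–16]). If $N\subseteq N'\subseteq N[K]$ are transitive models of ZFC and $N[K]$ is a set-generic extension of $N$, then $N[K]$ is a set-generic extension of $N'$.

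## 3. Proof of Theorem A from Theorem B

It suffices to show that Σ₂ statements with parameters in $H_{\omega_2}^V$ pass down from $H_{\omega_2}^{V^P}$ to $H_{\omega_2}^V$. For then Σ₁ statements pass down, so Π₁ statements pass up, and so Σ₂ statements pass up.

Let $\varphi$ be Δ₀, let $a\in H_{\omega_2}$, and suppose that some condition forces $H_{\omega_2}\models\exists y\,\forall x\,\varphi(x,y,a)$. Restrict $P$ below that condition, and fix a name $\dot y$ for a witness. Since $P$ forces BMM, it forces:
$$\text{no SSP poset forces }\exists x\,\neg\varphi(x,\dot y,a).\tag{2}$$

Choose $\lambda<\delta<\theta$ as in Theorem B, with $P,\dot y,a\in V_\lambda$. As $\theta$ is inaccessible, $V_\theta$ also satisfies that $P$ forces (2). By MM⁺⁺, take $X\prec V_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,\dot y,a,\lambda,\delta\}\subseteq X$, and a filter $g$ correct for $X$.

Let $\pi_X$ be the collapse of $X$, let $\bar g=\pi_X[g]$, and let $y$ be the value of $\pi_X(\dot y)$ under $\bar g$. Then $y\in H_{\omega_2}$. We show that $H_{\omega_2}\models\forall x\,\varphi(x,y,a)$.

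Suppose instead that $x\in H_{\omega_2}$ and $\neg\varphi(x,y,a)$. Let $c\subseteq\omega_1\times\omega_1$ code the membership relation on the transitive closure of $\{x\}$. Apply Theorem B to
$$z=(\{0\}\times g)\cup(\{1\}\times c)\subseteq X\cap V_\lambda,$$
obtaining $\pi:Y\to N$ and $K$.

Since $Y\cap V_\lambda=X\cap V_\lambda$, the maps $\pi$ and $\pi_X$ agree on this set. They fix $\omega_1$, $a$ and each element of $c$. Also, $g$ is correct for $Y$, because all dense subsets of $P$ and all nice names for subsets of $\omega_1$ lie in $V_\lambda$. Thus $\bar g$ is $N$-generic, and $N[\bar g]$ satisfies (2) for $y$ and $a$.

From $\pi[z]$, the model $N[K]$ recovers $\bar g$ and $c$, and hence $x$. So
$$N\subseteq N[\bar g]\subseteq N[K]\subseteq V,$$
and all four models have the same $\omega_1$. By the intermediate model theorem, $N[K]$ is a generic extension of $N[\bar g]$ by some poset $R$. This extension satisfies $\exists x\,\neg\varphi(x,y,a)$. It also preserves every stationary subset of $\omega_1$ of $N[\bar g]$, since these sets are stationary even in $V$.

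By the forcing theorem, some $r\in R$ forces both facts. Then, in $N[\bar g]$, the poset $R{\restriction}r$ is SSP and forces $\exists x\,\neg\varphi(x,y,a)$. This contradicts (2). ∎

## 4. Proof of Theorem B

Put
$$X_0=X\cap V_\lambda,\qquad \mathcal F=V_\delta\setminus V_\lambda,\qquad U_A=V_{\operatorname{rank}(A)+\omega}.$$
Call $Y$ *good* if it satisfies (1).

The idea is to read each $A\in V_\lambda$ as an atomic sentence, true if $A\in z$, and each $A\in\mathcal F$ as the sentence "no element of $A$ is true". In a suitable good $Y$, the true members of $\mathcal F$ will form a generic filter.

### The poset

Say that $j$ *refutes* $A\in\mathcal F$ if $j:V_\delta\to M$ is elementary, $M\subseteq V_\delta$ is transitive, and
$$\operatorname{crit}(j)>\lambda,\qquad \mathcal P(U_A)\subseteq M,\qquad A\in j(A).$$
Let $Q$ be the set of $A\in\mathcal F$ that no $j$ refutes, ordered by reverse inclusion. It is nonempty, since $\lambda\in Q$. It is definable in $V_\theta$ from $\lambda$ and $\delta$, so $Q\in X$.

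**Lemma 1.** *Every dense $D\subseteq Q$ has a subset $C$ with $C\in\mathcal F\setminus Q$.*

*Proof.* Take $\kappa>\lambda$ as in the definition of a Woodin cardinal for $D$, large enough that $C=D\cap V_\kappa$ is nonempty. Then $C\in\mathcal F$.

If $C\in Q$, then by density there is $A\in D$ with $C\subseteq A$. Take $j$ as in that definition, for $\eta=\operatorname{rank}(A)+\omega+1$. Then
$$A\in j(D)\cap j(V_\kappa)=j(C)\subseteq j(A).$$
So $j{\restriction}V_\delta$ refutes $A$, although $A\in Q$. ∎

### Acceptance

For sets $Y$ and $Z$, let
$$\operatorname{Hull}(Y,Z)=\{f(s): f\in Y\text{ is a function and }s\in Z^{<\omega}\cap\operatorname{dom}f\}.$$
Call $Z$ *safe* if $|Z|\le\aleph_1$ and $\operatorname{Hull}(Z,Z)\cap V_\lambda\subseteq X_0$. Every subset of a good set is safe.

We define when a safe set $Z$ *accepts* $A\in V_\delta$, by recursion on the rank of $A$ and for all $Z$ at once. We require $A\in Z$, together with the following.

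- If $A\in V_\lambda$: $A\in z$.
- If $A\in\mathcal F$: no safe $Z'$ with $Z\cap U_A\subseteq Z'\subseteq U_A$ accepts an element of $A$.

For $Z\in V_\delta$, this relation is definable over $V_\delta$ from $\lambda$, $X_0$ and $z$. The definition immediately gives:

> **Persistence.** If $Z$ accepts $A$, then so does every safe set that includes $Z\cap U_A$.

**Lemma 2.** *If a good $Y$ accepts $A\in\mathcal F$, then $A\in Q$.*

*Proof.* Otherwise, since $A\in Y\prec V_\theta$, some $j:V_\delta\to M$ with $j\in Y$ refutes $A$. This $j$ fixes $\lambda$, $X_0$ and $z$. Put
$$W=Y\cap U_A,\qquad Z=W\cup j(W).$$
By persistence, $W$ accepts $A$. Since $|W|\le\aleph_1<\operatorname{crit}(j)$ and $j\in Y$, we have $j(W)=j[W]\subseteq Y$. So $Z\subseteq Y$, and $Z$ is safe.

The model $M$ contains all subsets of $U_A$, and hence all injections from such subsets into $\omega_1$. It therefore agrees with $V$ about which subsets of $U_A$ are safe. By induction on rank, it also agrees about which of them accept a given set of rank at most $\operatorname{rank}(A)$. In particular, $W$ accepts $A$ in $M$. Moreover, $Z$ is safe in $M$: there it is a union of two sets of size at most $\aleph_1$, and $\operatorname{Hull}(Z,Z)$ is absolute.

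Now work in $M$. By persistence, $Z$ accepts $A$, which is an element of $j(A)$. Also,
$$j(W)\subseteq Z\subseteq j(U_A)=(U_{j(A)})^M .$$
So $Z$ witnesses that $j(W)$ does not accept $j(A)$. By elementarity of $j$, the set $W$ does not accept $A$ in $V_\delta$, a contradiction. ∎

**Lemma 3.** *There is a good $Y$ such that, for all $A\in Y\cap\mathcal F$,*
$$Y\text{ accepts }A\iff Y\text{ accepts no element of }A.\tag{3}$$

*Proof.* The forward implication holds for every good $Y$. Indeed, if $Y$ accepts some $B\in A$, then so does $Y\cap U_A$ by persistence, and so $Y$ does not accept $A$.

Say that $Y$ *settles* $A$ if it accepts $A$ or an element of $A$. By persistence, this passes to good supersets. We show that if $Y$ is good and $A\in Y\cap\mathcal F$, then some good $Y'\supseteq Y$ settles $A$.

If $Y$ accepts $A$, take $Y'=Y$. Otherwise, some safe $Z$ with $Y\cap U_A\subseteq Z\subseteq U_A$ accepts an element of $A$. Let $Y'=\operatorname{Hull}(Y,Z)$. Constant functions and the projection $\langle u\rangle\mapsto u$ for $u\in U_A$ show that $Y\cup Z\subseteq Y'$. Clearly $|Y'|=\aleph_1$. Two things remain to be checked.

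*First, $Y'\prec V_\theta$.* By concatenating sequences, any finitely many elements of $Y'$ can be written as $f_1(s),\dots,f_k(s)$, with $f_i\in Y$ and a single $s\in Z^{<\omega}$. Given a formula $\psi$, the model $Y$ contains a function $h$ on $U_A^{<\omega}$ such that $h(t)$ witnesses $V_\theta\models\exists v\,\psi(v,f_1(t),\dots,f_k(t))$ whenever this holds. As $h(s)\in Y'$, the Tarski–Vaught test applies.

*Second, $Y'\cap V_\lambda=X_0$.* Suppose $f(s)\in V_\lambda$, where $f\in Y$ and $s\in Z^{<\omega}$. Choose $n<\omega$ with $s\in V_{\operatorname{rank}(A)+n}$. Since $\operatorname{rank}(A)\ge\lambda$,
$$f'=f\cap\bigl(V_{\operatorname{rank}(A)+n}\times V_\lambda\bigr)\in Y\cap U_A\subseteq Z .$$
As $Z$ is safe, $f(s)=f'(s)\in X_0$.

So $Y'$ is good, and it settles $A$ by persistence.

Unions of increasing chains of good sets of length at most $\omega_1$ are good. Hence in $\omega_1$ steps we can extend any good $Y$ to one that settles every member of $Y\cap\mathcal F$. Start with $X$, do this $\omega$ times, and take the union. The result settles each of its own members in $\mathcal F$, which is the backward implication of (3). ∎

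### The generic filter

Take $Y$ as in Lemma 3, and let
$$G=\{A\in Y\cap\mathcal F: Y\text{ accepts }A\}.$$
By Lemma 2, $G\subseteq Q$. By (3), $G$ is closed under unions of two members and under passing to subsets that lie in $Y\cap\mathcal F$.

Let $D\in Y$ be dense in $Q$. By Lemma 1 and elementarity, there is $C\in Y$ with $C\subseteq D$ and $C\in\mathcal F\setminus Q$. Then $C\notin G$, so by (3), $Y$ accepts an element of $C$. That element lies in $G\cap D$.

Thus $G$ is a filter on $Q\cap Y$ meeting every dense set in $Y$. If $\pi:Y\to N$ is the collapse, then $K=\pi[G]$ is $N$-generic for $\pi(Q)$.

Finally, fix $A_0\in G$. For $u\in X_0$, (3) shows that $u\in z$ if and only if $A_0\cup\{u\}\notin G$. Hence
$$\pi[z]=\{v\in\pi(V_\lambda):\pi(A_0)\cup\{v\}\notin K\}\in N[K].$$
This proves Theorem B, and with it Theorem A. ∎

## Appendix. The two formulations of MM⁺⁺

MM⁺⁺ is often stated as follows. Given an SSP poset $P$, $\aleph_1$ dense sets, and $\aleph_1$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets the names as stationary sets. Here is the standard derivation of the form in Section 2 (compare [W, Theorem 2.53]). It is not needed if one starts from the definition in [V1].

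Take $E\prec V_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,e\}\subseteq E$. Let $h$ be such a filter for all the dense sets and names in $E$. For each maximal antichain $I\in E$, let $p_I$ be the unique element of $h\cap I$. Put
$$X=\{f(p_I): I\in E\text{ is a maximal antichain},\ f\in E,\ \operatorname{dom}f=I\}.$$
Finitely many maximal antichains in $E$ have a common refinement in $E$. So the Tarski–Vaught argument of Lemma 3 gives $E\subseteq X\prec V_\theta$, and clearly $|X|=\aleph_1$. We check that $g=h\cap X$ is correct for $X$.

Suppose $D=f(p_I)$ is dense. We may assume that every value of $f$ is dense. Choose a maximal antichain $J\in E$ refining $I$, such that $q\in f(p)$ whenever $q\in J$ and $q\le p\in I$. Then $p_J\in D\cap g$. So $g$ meets every dense set in $X$. It is directed, because for $p,q\in g$ it meets the dense set of conditions that extend both or are incompatible with one of them.

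Suppose $\dot S=f(p_I)$ is a name for a stationary set. We may assume that every value of $f$ is such a name. By mixing, there is $\dot T\in E$ with $p\Vdash\dot T=f(p)$ for all $p\in I$. Since $g$ decides each statement "$\alpha\in\dot S$", we have $\dot S^g=\dot S^h=\dot T^h$, which is stationary. ∎
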